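# Locally connected attractors in $\mathbb{R}^3$ and their complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the open subsets of $\mathbb{S}^3$ that are complements of locally connected attractors of discrete dynamical systems. They are precisely the complements of polyhedra with finitely many self-similar singular points of Fox–Artin type. In particular, each complementary domain of an attracting arc, ball or sphere is the complement of a tree with singularities of this kind. No assumption is made on the set of wild points.

## 1. Introduction

A nonempty compact set $K\subseteq\mathbb{R}^3$ is an *attractor* if there is a continuous injective map $f:U\to U$ of an open neighbourhood of $K$ such that $f(K)=K$ and the iterates of some neighbourhood of $K$ are eventually contained in any prescribed one. Attractors of homeomorphisms of $\mathbb{R}^3$ are a special case. The *characterization problem* asks which compact sets arise in this way.

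For flows there is a complete answer, and it is given in terms of the complement: $K$ is an attractor for a flow if and only if $\mathbb{S}^3-K$ is homeomorphic to the complement of a polyhedron [23, Theorem 11], see also [11].

For discrete dynamics what is known consists mainly of obstructions. Sánchez-Gabites [24] introduced an invariant $r(K)$ of the complement and used it to find arcs, balls and spheres that are not attractors. Ortega and Sánchez-Gabites [19] gave an obstruction based on the fundamental group. If an attracting surface bounds a $3$–manifold and its wild set is totally disconnected, then that set is rectifiable [25]. Barge and Sánchez-Gabites [3, 4, 5] studied sets having a basis of solid torus neighbourhoods, and solved the problem for the knotted ones when the dynamics is a homeomorphism of $\mathbb{R}^3$. None of these results describes the wildness that an attracting arc or sphere *can* have.

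Our aim is to give such a description, at the level of complements, for all locally connected sets. It rests on two definitions. The first expresses the repeating pattern that Question 3 of [24] proposes to take into account. A *neighbourhood of infinity* in an open set $W\subseteq\mathbb{S}^3$ is a subset whose complement in $W$ has compact closure in $W$.

**Definition 1.** $W$ is *periodic at infinity* if there are a closed neighbourhood of infinity $E$ and an embedding $\tau:E\to\operatorname{int}E$ such that $\tau(E)$ is again a closed neighbourhood of infinity and $\bigcap_k\tau^k(E)=\emptyset$.

**Definition 2.** A nonempty compact set $P\subseteq\mathbb{R}^3$ is a *Fox–Artin polyhedron* if it is locally polyhedral outside a finite set of points, its *poles*, and each pole $p$ has a neighbourhood in $P$ of the following form. It consists of finitely many arcs that issue from $p$ and are otherwise disjoint, and the homothety $\lambda_p(x)=(x+p)/2$ maps each of them into itself.

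The classical wild arcs of Fox and Artin [10], drawn by means of a homothety as in [17], are examples.

**Theorem 3.** *For a nonempty, compact, locally connected set $K\subseteq\mathbb{R}^3$ the following are equivalent:*

1. *$\mathbb{S}^3-K$ is homeomorphic to the complement of an attractor;*
2. *$\mathbb{S}^3-K$ is periodic at infinity;*
3. *$\mathbb{S}^3-K$ is homeomorphic to the complement of a Fox–Artin polyhedron.*

*Moreover, every Fox–Artin polyhedron is a locally connected attractor. Thus the complements of locally connected attractors are exactly the complements of Fox–Artin polyhedra.*

**Corollary 4.** *If an arc, a ball or a sphere is an attractor, then each of its complementary domains is homeomorphic to the complement of a Fox–Artin polyhedron that is a tree.*

So, as far as the complement can detect, passing from flows to discrete dynamics adds a single phenomenon to locally connected attractors, and it occurs at finitely many points. Local connectedness is essential. The Whitehead continuum is an attractor, but we shall see that the Whitehead manifold is not the complement of any locally connected compact set.

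Theorem 3 classifies complements. It does not assert that a set satisfying its conditions is itself an attractor.

The substance of the theorem is (2) $\Rightarrow$ (3). A periodic end determines a closed $3$–manifold, its orbit manifold, which we cut along tori into fibred and wild pieces (Sections 3 and 4). We then show that local connectedness forces every incompressible surface to cross the deep parts of the end in annuli only (Section 5). This *wall property* is the main new tool. It implies that the wild pieces come from links in $\mathbb{S}^2\times\mathbb{S}^1$ (Section 6), and these links provide the poles (Section 7).

Several ingredients have precedents. Haken's finiteness theorem was applied to the characterization problem in [5]. Orbit manifolds, and knots in $\mathbb{S}^2\times\mathbb{S}^1$, are the invariants with which Bonatti and Grines [8] classified wild separatrices like those of Pixton [20]. Cyclic coverings embedded in $\mathbb{S}^3$ are studied in [15]. The stabilization of characteristic subsurfaces in Section 4 is a familiar device; compare [9].

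### Requirements

We work piecewise linearly (PL) and use basic $3$–manifold topology [12, 13, 18] and actions on trees. Surfaces are two-sided, and discs count as incompressible. Besides the characteristic submanifold theorem, recalled in Section 4, we need the following results. In them $M$ is a compact, orientable, irreducible $3$–manifold.

**(R1)** (Haken [13, III.20].) There is a number $h(M)$ with this property: among more than $h(M)$ disjoint, connected, incompressible and $\partial$–incompressible surfaces in $M$, none of them a sphere, a disc or an annulus, two are parallel.

**(R2)** (Waldhausen [26, Proposition 3.1].) A connected incompressible surface in $\Phi\times I$ that misses $\Phi\times\partial I$, and is not a disc or a boundary parallel annulus, is isotopic to a level.

**(R3)** Let $\eta:\pi_1(M)\to\mathbb{Z}$ be nonzero. If $\ker\eta$ is finitely generated, it is the fibre group of a fibration of $M$ over the circle (Stallings, see [12]). If $H\subseteq\ker\eta$ is finitely generated, $\eta(q)\ne0$ and $qHq^{-1}\subseteq H$, then $\langle H,q\rangle\cap\ker\eta$ is finitely generated. The latter follows from the symmetry of the Bieri–Neumann–Strebel invariant of $3$–manifold groups [7], applied to a compact core for $\langle H,q\rangle$.

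**(R4)** (See [2, 27].) Suppose that $\partial M$ is empty or consists of incompressible tori, and that $\pi_1(M)$ is not virtually polycyclic. Then the JSJ components of $M$ are Seifert or hyperbolic, and the action on the JSJ tree is acylindrical. A finitely generated subgroup of the group of a hyperbolic component is geometrically finite or a virtual fibre group.

**(R5)** If $\partial M\neq\emptyset$ and $c$ is a loop that is essential in $M$, then in some finite covering of $M$ a lift of a power of $c$ has infinite order in homology. Indeed, $\pi_1(M)$ is torsion free and virtually special, by theorems of Wise and Przytycki–Wise (see [21, §1]). Hence it is virtually residually finite rationally solvable [1, Theorem 2.2].

## 2. Fox–Artin polyhedra are attractors

We begin with the easy implications. Suppose $K$ is an attractor for $f$. Choose a compact neighbourhood $N$ attracted by $K$, and $m$ such that $f^m(N)\subseteq\operatorname{int}N$. Then $E=N-K$ and $\tau=f^m$ satisfy Definition 1. This proves (1) $\Rightarrow$ (2).

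Fox–Artin polyhedra are clearly locally connected. The next proposition therefore gives both (3) $\Rightarrow$ (1) and the last assertion of Theorem 3.

**Proposition 5.** *Every Fox–Artin polyhedron $P$ is an attractor.*

*Proof.* Shorten the arcs at each pole so that their union, without the far endpoints, is open in $P$. Centre at each pole $p$ a cube $B_p$ in general position with respect to these arcs. If the cubes are small enough they are disjoint, they meet $P$ only in the arcs, and
$$\lambda_p(P\cap B_p)=P\cap\lambda_p(B_p).$$
Let $B$ be their union. Let $R$ be a thin regular neighbourhood of the polyhedron $P-\operatorname{int}B$ in $\mathbb{R}^3-\operatorname{int}B$, and set $N=B\cup R$.

Along each arc, the subarcs outside $B_p$ correspond in order to the subarcs outside $\lambda_p(B_p)$. Hence there is an embedding $g:N\to\mathbb{R}^3$ with $g(P)=P$ and $g=\lambda_p$ on $B_p$. To obtain it, take the identity on the part of $R$ away from these arcs, and send each remaining tube of $R$ onto a thin tube around the corresponding subarc. The maps prescribed on the two end discs of a tube extend over it because they respect orientations.

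View $R$ as a mapping cylinder over $P-\operatorname{int}B$, compatibly with $\partial B$. Let $t:R\to[0,1]$ be the cylinder coordinate, which vanishes precisely on $P$. For $s>0$ the set $N(s)=\operatorname{int}B\cup\{t\le s\}$ is a neighbourhood of $P$. So there is an embedding $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$ and $g(\{t\le\varphi(s)\})\subseteq N(s/2)$.

Let $\sigma:N\to N$ be the identity on $B$ and shrink each line of the cylinder by $\varphi$. Near $\partial B$ we interpolate between $\varphi$ and the identity, using only lines that $g$ sends into $\operatorname{int}B$. The embedding $f=g\sigma$ satisfies
$$f(P)=P,\qquad f(B)\subseteq\operatorname{int}B,\qquad f(x)\in N(t(x)/2)\ \text{ for }x\in R.$$
In particular $f(N)\subseteq\operatorname{int}N$.

A point $x\in\bigcap_kf^k(N)$ has a backward orbit in $N$. If this orbit stays in $B$, then $x$ is a pole. Otherwise it eventually stays outside $B$, where $t$ at least doubles at each backward step; then $t$ must vanish on it, and $x\in P$. Thus $\bigcap_kf^k(N)=P$, and $P$ is an attractor for $f|_{\operatorname{int}N}$. ∎

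## 3. The orbit manifold of a periodic end

From now on $K$ is locally connected and $W=\mathbb{S}^3-K$ is periodic at infinity.

### 3.1. Reduction to one end

The sets $\tau^k(E)$ form a basis of neighbourhoods of infinity. After replacing $\tau$ by a power, we may shrink $E$ to a manifold with compact boundary. All the $\tau^k(E)$ then have the same number of boundary components, so $W$ has finitely many ends.

We treat the ends one at a time. Passing to a further power, we assume that $\tau$ preserves orientation and that $E$ is a connected neighbourhood of a single end, with connected boundary. Let $N_*$ be the side of $\partial E$ in $\mathbb{S}^3$ that contains $E$, and let $K_*=N_*-E$.

**Lemma 6.** *$K_*$ is a locally connected continuum.*

*Proof.* It is the decreasing intersection of the compact connected manifolds $K_*\cup\tau^k(E)$, so it is a continuum. Its frontier lies in $K\cap N_*$, which is an open subset of $K$ contained in $K_*$. Let $x$ be a frontier point and $y\in K_*$ a point near $x$. The segment from $y$ to $x$ stays in $K_*$ until it first meets $K$, and from there a small connected subset of $K$ leads to $x$. ∎

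Until the proof of Theorem 3 in Section 7 we write $K$ for $K_*$.

Attach to $E$, on the outside, infinitely many copies of the region between $\partial E$ and $\tau(\partial E)$. The result is a two-ended manifold $V\supseteq E$ on which $\tau$ extends to a homeomorphism; compare the completed basin of attraction in [6]. The quotient $Y=V/\tau$ is a closed orientable $3$–manifold, the *orbit manifold*. The covering $V\to Y$ corresponds to an epimorphism $\eta:\pi_1(Y)\to\mathbb{Z}$. By the existence and uniqueness of triangulations, after a conjugation we may assume that $\tau$ is PL.

Every compact subset of $V$ is carried into $E\subseteq\mathbb{S}^3$ by a power of $\tau$. Hence every closed surface in $V$ separates $V$. We call a closed connected surface a *section* if it separates the two ends. A closed surface that is homologous modulo $2$ to a section has a component that is a section.

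If some section is a sphere, Alexander's theorem gives $V\cong\mathbb{S}^2\times\mathbb{R}$. We set this case aside until Section 7. Then $V$ is irreducible. Indeed, a sphere in $\operatorname{int}E$ that is not a section has $K$ and $\partial E$ on the same side, and its other side is a ball in $E$. Consequently $Y$ is irreducible too.

### 3.2. Fibred and wild pieces

Call an incompressible torus in $Y$ *transverse* if $\eta$ does not vanish on its fundamental group. By (R1) there is a maximal family, possibly empty, of disjoint and pairwise nonparallel transverse tori. Removing thin bicollars of them cuts $Y$ into *pieces*. A piece is *fibred* if the kernel of $\eta$ on its fundamental group is finitely generated, and *wild* otherwise. By maximality, a transverse torus in a wild piece is boundary parallel.

When fibred pieces are glued along transverse tori, the kernel of $\eta$ is the fundamental group of a finite graph of finitely generated groups. So the union is again fibred. We may therefore discard the tori that do not border a wild piece, and assume that *every torus of the family borders a wild piece*.

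The tori lift to a finite family $\mathcal{A}$ of incompressible annuli $\mathbb{S}^1\times\mathbb{R}$ in $V$, each running from one end to the other. The pieces of $Y$ lift to finitely many two-ended pieces of $V$, which we also call fibred or wild. By (R3) a fibred piece of $V$ is a product $\Phi\times\mathbb{R}$.

**Lemma 7.** *There is an incompressible section $S$ that meets each annulus of $\mathcal{A}$ in a single core circle.*

*Proof.* Take a section of least genus and, subject to this, with the fewest curves of intersection with $\mathcal{A}$. A compression would produce a section of smaller genus, so $S$ is incompressible. By irreducibility, all the intersection curves are then cores. Each annulus joins the two ends, so it contains at least one of them.

Suppose some annulus contains two, and surger $S$ along the band between two consecutive ones. The Euler characteristic does not change. No component of the new surface is a sphere, since each contains a curve that is essential in $V$. So some component is a section of no larger genus with fewer intersection curves, a contradiction. ∎

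**Notation.** We keep $Y$ and $\eta$ fixed, but replace $\tau$ by a power and $S$ by a translate. In this way we arrange that each annulus and each piece is $\tau$–invariant, that $S\subseteq\operatorname{int}E$, and that the surfaces $S_k=\tau^k(S)$ are disjoint. We take the bicollars of $\mathcal{A}$ to be compatible with these surfaces.

We denote by $X_{[j,k]}$ the region between $S_j$ and $S_k$. For $k\ge0$, $N_k$ is the side of $S_k$ in $\mathbb{S}^3$ that contains $K$. The $N_k$ form a neighbourhood basis of $K$.

## 4. Loops that travel far

**Definition 8.** A loop in $V$ is *negligible* if it is nullhomotopic, or freely homotopic to a loop disjoint from the wild pieces.

**Proposition 9.** *There is $L\ge1$ such that every loop in $S_k$ that is homotopic within $X_{[k,k+L]}$ to a loop in $S_{k+L}$ is negligible.*

Local connectedness plays no role in this section. We shall use twice the following observation about a group $Q$ acting on a tree, where $\eta|_Q\ne0$ and $H=Q\cap\ker\eta$ is finitely generated:

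(†) *If $H$ fixes no vertex, then every edge of the minimal $H$–invariant subtree is fixed by an element of $Q$ on which $\eta$ is nonzero.*

This holds because that subtree is $Q$–invariant and has finitely many $H$–orbits of edges.

**Lemma 10.** *Let $M$ be a wild piece of $Y$, and let $\pi_1(M)$ act on its universal covering. Let $q\in\pi_1(M)$ satisfy $\eta(q)\neq0$.*

*(a) The element $q$ preserves at most one boundary plane.*

*(b) If $q$ normalizes a nontrivial finitely generated subgroup $H$ of $\pi_1(M)\cap\ker\eta$, then $H$ is cyclic and preserves a boundary plane.*

*Proof.* Since $M$ is wild, $\pi_1(M)$ is not virtually polycyclic, and (R4) applies. The JSJ tori of $M$ are not boundary parallel, so $\eta$ vanishes on them.

Let $M'$ be a JSJ component on which $\eta\ne0$. The kernel of $\eta$ on $\pi_1(M')$ is not finitely generated. Otherwise $M'$ would fibre, all its boundary tori would be transverse, and $M'$ would be the whole of $M$. It follows that $M'$ is either hyperbolic, or Seifert with hyperbolic base orbifold and with $\eta=0$ on the fibre.

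(a) Since $q$ fixes no edge of the JSJ tree, any two planes that it preserves belong to the same component. There, the stabilizers of distinct boundary planes meet trivially or in the fibre subgroup. In both cases $\eta$ vanishes on the intersection.

(b) Let $Q=\langle H,q\rangle$. By (†), $H$ fixes a vertex of the JSJ tree. Its fixed subtree is $q$–invariant and, by acylindricity, bounded. So $Q$ lies in the group of a component $M'$. Notice that $H$ has infinite index in $Q$, where it is normal.

Suppose $M'$ is hyperbolic. Loxodromic cyclic subgroups and nonelementary geometrically finite subgroups have finite index in their normalizers, so $H$ is neither. Nor is $H$ a virtual fibre group. In that case $Q$ would have finite index in $\pi_1(M')$, and the kernel of $\eta$ on $\pi_1(M')$ would be finitely generated. Hence $H$ is parabolic and $Q$ lies in a cusp group. The corresponding torus is transverse, so it belongs to $\partial M$, and (b) follows.

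Suppose $M'$ is Seifert. Then $\eta$ factors through the group of the base, which is a discrete group of isometries of the hyperbolic plane without reflections. In such a group every nontrivial finitely generated subgroup has finite index in its normalizer. So $H$ has trivial image, and it is generated by a power of the fibre. Some two-sided simple closed curve in the base has $\eta\ne0$. The torus over it is transverse, hence boundary parallel in $M$, and again (b) follows. ∎

*Proof of Proposition 9.* We may take $k=0$.

**Step 1.** The characteristic submanifold theorem [14, 16], applied to $X_{[0,n]}$, provides a compact subsurface $B_n\subseteq S_0$ with incompressible components, none of them a disc, such that:

- each component of $B_n$ is homotopic within $X_{[0,n]}$ into $S_n$;
- every $\pi_1$–injective map into $S_0$ of a compact, connected, non simply connected surface, which is homotopic within $X_{[0,n]}$ into $S_n$, is homotopic in $S_0$ into $B_n$.

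It consists of the ends of the $I$–bundle components that join $S_0$ to $S_n$, and of annuli around fibres of the Seifert components that meet both surfaces.

Let $\beta$ be a component of $B_{n+1}$. Its fundamental group fixes a path in the tree dual to the surfaces $S_j$, which goes from level $0$ to level $n+1$ and stays between these levels. Stopping the path when it first reaches level $n$, we see that $\beta$ is homotopic into $B_n$. Starting the path when it last leaves level $1$, we see that $\pi_1(\beta)$ is conjugate in $\pi_1(V)$ into the group of a component of $\tau(B_n)$.

A descending sequence of incompressible subsurfaces stabilizes, because their Euler characteristics and their numbers of nonparallel boundary curves are bounded. So there is $L$ such that every component of $B_L$ is homotopic into $B_{L+1}$. Hence the group of each component of $B_L$ is conjugate into the group of some component of $\tau(B_L)$.

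Iterate this. As there are finitely many components, we reach one whose group $H_0$ satisfies $qH_0q^{-1}\subseteq H_0$ for some $q\in\pi_1(Y)$ with $\eta(q)\ne0$. Put $Q=\langle H_0,q\rangle$ and $H=Q\cap\ker\eta$. By (R3), $H$ is finitely generated. Every essential loop as in the statement is conjugate in $\pi_1(Y)$ into a group $H$ obtained in this way.

**Step 2.** Let $Q$ act on the tree dual to our family of transverse tori. We claim that $H$ fixes a vertex.

Otherwise its minimal subtree contains a wild vertex $v$, since every torus borders a wild piece, and two distinct edges $e,e'$ at $v$. By (†) these edges are fixed by elements $u,u'\in Q$ on which $\eta\ne0$. The edge stabilizers in $H$ are cyclic, so the stabilizer $H_v$ is finitely generated. By Lemma 10(b) it is trivial or cyclic.

Hence $Q_v$ is virtually abelian, and some powers $u^a$ and $u'^a$ commute. By Lemma 10(a), $e$ is the only edge at $v$ fixed by $u^a$, so $u'^a$ fixes $e$. But $u'^a$ also fixes $e'$, which contradicts Lemma 10(a). This proves the claim.

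If $H$ fixes an edge, it is conjugate into the group of a torus of the family. If not, it fixes a single vertex. This vertex is also fixed by $q$, so it is fibred by Lemma 10(b). In both cases the loops in $H$ are negligible. The same is true of their conjugates in $\pi_1(Y)$, since the union of the wild pieces is invariant under all covering translations. ∎

## 5. The wall property

Let $N\subseteq N_0$ be a compact connected manifold neighbourhood of $K$ with connected boundary. By Alexander's theorem $N$ is irreducible. Let $\pi:\tilde N\to N$ be a finite connected covering and put $\tilde K=\pi^{-1}(K)$. Then $\tilde N$ is irreducible and $\tilde K$ is compact and locally connected.

**Theorem 11.** (Wall property.) *Let $F\subseteq\tilde N$ be a compact, connected, properly embedded, incompressible surface other than a sphere. There are $k$, with $N_k\subseteq\operatorname{int}N$, and a surface $F'$ properly isotopic to $F$ and transverse to $\pi^{-1}(S_k)$, such that every curve of $F'\cap\pi^{-1}(S_k)$ projects to a negligible loop.*

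Informally, the argument is this. Take many parallel copies of $F$ and regard them as walls. Local connectedness allows only finitely many separate strands of $\tilde K$ to reach the middle of the slab between two walls. Suppose that, at every depth, all the walls met the complement of $\tilde K$ in complicated surfaces. By Haken finiteness many of these surfaces would be parallel. The product regions between them would split off new strands at every depth, which is impossible.

*Proof.* **Step 1. The constants.** A *block* is the preimage under $\pi$ of a region $X_{[j,j+2L]}$ contained in $\operatorname{int}N$. Blocks miss $\tilde K$, are irreducible and have incompressible boundary. A curve that is essential in the boundary of a block is essential in $\tilde N-\tilde K$, because $S$ is incompressible in $V$.

Since $\pi$ has finite degree, there are finitely many homeomorphism types of blocks. Let $h\geq1$ be a constant for which (R1) holds in all of them, and set $n=4h+1$.

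Take consecutive parallel copies $F_1,\dots,F_n$ of $F$, the *walls*, and put $C_i=F_i\cap\tilde K$. By local connectedness the components of $\tilde K-(C_{i-1}\cup C_{i+1})$ are open in $\tilde K$. So only finitely many of them meet the compact set $C_i$. Let $m$ bound this number for $1<i<n$. Finally, fix $J$ disjoint blocks, where
$$J>n\,(m+|\chi(F)|+1).$$

We allow the walls to be moved by any ambient isotopy of $\tilde N$ relative to $\partial\tilde N$, provided that in the final position $F_i\cap\tilde K\subseteq C_i$ for every $i$. Deleting fewer points from $\tilde K$ can only merge components. So in every allowed position, for $1<i<n$,

$$\text{at most } m \text{ components of } \tilde K-(F_{i-1}\cup F_{i+1}) \text{ meet } F_i. \tag{$*$}$$

**Step 2. Minimal position.** Make the walls transverse to the boundaries of the $J$ blocks. Call the components of their intersections with these blocks *patches*. Choose an allowed position that minimizes
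$$\sum_{\text{patches }\Pi}(2-\chi(\Pi))^2.$$
We claim that every patch is incompressible and $\partial$–incompressible in its block, and is not a disc.

If some patch is compressible, an innermost curve argument gives a compressing disc $e$ in the block whose interior misses all the walls. Its boundary bounds a disc $d$ in the corresponding wall. The sphere $d\cup e$ bounds a ball in $\tilde N$. This ball contains no other part of the walls, since they are incompressible and properly embedded. So replacing $d$ by $e$ is an isotopy. It is allowed because $e$ misses $\tilde K$. It raises the Euler characteristic of one patch and possibly deletes others, so it lowers the sum.

A disc patch is boundary parallel, and an innermost one can be pushed out of its block. This lowers the sum too.

If some patch is $\partial$–compressible, an outermost arc argument gives a $\partial$–compressing disc whose interior misses the walls. Push the patch across it. This moves a band just outside the block, and affects neither $\tilde K$ nor the other blocks. Write $x=2-\chi(\Pi)$. If the band does not separate $\Pi$, then $x$ drops by one. If it does, the two new patches have $x_1,x_2\ge2$ and $x_1+x_2=x+1$, so $x_1^2+x_2^2<x^2$. This proves the claim.

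If some wall lies inside a block, it misses another block and we can take it as $F'$. So we assume that every patch has boundary. The boundary curves of the patches are then essential in the boundaries of the blocks.

Suppose that, in some block $\pi^{-1}(X_{[j,j+2L]})$, all the patches of some wall are annuli. Isotope these annuli so that they meet $\pi^{-1}(S_{j+L})$ in core curves only. An annulus that contains such a curve also reaches the boundary of the block. Hence it contains a subannulus that crosses one of the two halves of the block from side to side. By Proposition 9 its core projects to a negligible loop. The theorem then holds with $k=j+L$.

It remains to rule out the possibility that *in each of the $J$ blocks every wall has a patch with negative Euler characteristic*.

**Step 3. Products across a slab.** Fix a block. Join two patches with $\chi<0$ if they cobound a product component of the block cut along all the patches. The resulting classes are chains of patches. By (R1) and (R2) there are at most $h$ classes. Since $n=4h+1$, some chain contains patches from at least five different walls.

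Consecutive patches in a chain lie in the frontier of the same component of $\tilde N-\bigcup F_i$. So the indices of their walls are equal, or differ by $1$ modulo $n$. Five different indices occur, and only two indices are equal to $1$ or $n$. Therefore, for some $1<i<n$, a subchain goes from a patch of $F_{i-1}$ to a patch of $F_{i+1}$ and all its intermediate patches belong to $F_i$.

Let $\Omega_i\cong F\times I$ be the slab between $F_{i-1}$ and $F_{i+1}$. The product regions along the subchain form a product $\Pi\times I\subseteq\Omega_i-\tilde K$, with $\chi(\Pi)<0$. It has one end in $F_{i-1}$ and the other in $F_{i+1}$, and it meets $F_i$ in a nonempty set of levels.

The same index $i$ occurs for $t\ge J/n$ blocks. We obtain disjoint products $\Pi_1\times I,\dots,\Pi_t\times I$ in $\Omega_i$, where we regard each $\Pi_a$ as a subsurface of $F_{i-1}$.

**Step 4. Counting strands.** Each $\Pi_a$ has $\chi\le-1$. By additivity of the Euler characteristic, at least $t+\chi(F)>m$ components of $F_{i-1}-\bigcup\operatorname{int}\Pi_a$ are discs.

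Let $d$ be one of these discs. Its boundary is a boundary curve of some $\Pi_a$, so it determines an annulus $\alpha=\partial d\times I$ that misses $\tilde K$. The other end of $\alpha$ is nullhomotopic in $\tilde N$, so it bounds a disc $d'\subseteq F_{i+1}$. The sphere $d\cup\alpha\cup d'$ bounds a ball $b\subseteq\Omega_i$, whose frontier in $\Omega_i$ is $\alpha$. The annulus associated with any other of our discs is disjoint from $\alpha$ and starts outside $d$, so it lies outside $b$. Hence the balls obtained from different discs are disjoint.

We claim that $b$ contains a point of $F_i\cap\tilde K$. The wall $F_i$ meets $\alpha$ in a nonempty family of core curves, each of which bounds a disc in $F_i$. Let $d^*$ be an innermost one of these discs. It meets $\tilde K$, because its boundary is essential in $\tilde N-\tilde K$. Its interior misses $\alpha$, so $d^*$ lies inside or outside $b$.

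Suppose it lies outside. Together with a disc in $b$ that separates $d$ from $d'$, it forms a sphere in $\Omega_i$. This sphere crosses an arc in $b$ from $d$ to $d'$ exactly once. That is impossible, since spheres in $F\times I$ bound balls. So $d^*\subseteq b$, as claimed.

A component of $\tilde K-(F_{i-1}\cup F_{i+1})$ that meets $b$ cannot cross $\alpha$, so it stays in $b$. We have thus found more than $m$ such components meeting $F_i$. This contradicts $(*)$. ∎

## 6. The structure of the wild pieces

We apply the wall property twice. First we show that the annuli of $\mathcal{A}$ can be capped off with discs across $K$. Then we show that a capped wild piece is $\mathbb{S}^2\times\mathbb{R}$.

### 6.1. The annuli are meridional

**Proposition 12.** *For every $A\in\mathcal{A}$ and every $j\geq0$, the curve $c=A\cap S_j$ is nullhomotopic in $N_j$.*

*Proof.* Suppose not. By (R5) there is a finite covering $\pi:\tilde N\to N_j$ in which a component $\tilde c$ of $\pi^{-1}(c)$ has infinite order in homology. By duality, some connected, oriented, incompressible surface $F\subseteq\tilde N$ has nonzero intersection number with $\tilde c$. Let $k$ and $F'$ be given by Theorem 11.

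Sliding along $\pi^{-1}(A)$, we homotope $\tilde c$ to a component $\tilde c_k$ of $\pi^{-1}(A\cap S_k)$. Up to sign, $F\cdot\tilde c$ is the sum of the intersection numbers $\gamma\cdot\tilde c_k$ in the surface $\pi^{-1}(S_k)$, where $\gamma$ runs over the curves of $F'\cap\pi^{-1}(S_k)$. We show that each of these numbers is zero.

The loop $\pi(\gamma)$ is negligible and $A$ borders a wild piece, so $\pi(\gamma)$ is homotopic in $V$ off $A$. In other words, it fixes a vertex of the tree dual to $A$.

In the universal covering of $V$, each lift of $A$ meets the preimage of $S_k$ in a single line, because $A\cap S_k$ is a core of $A$. Hence the tree dual to $A\cap S_k$ in the surface $S_k$ embeds equivariantly in the tree dual to $A$. The loop $\pi(\gamma)$ preserves this subtree, so it fixes one of its vertices. Thus $\pi(\gamma)$ is homotopic *in $S_k$* off $A\cap S_k$.

Lifting this homotopy gives $\gamma\cdot\tilde c_k=0$. So $F\cdot\tilde c=0$, a contradiction. ∎

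### 6.2. Capping the pieces

Let $Z$ be any piece of $V$. Attach a solid cylinder $\mathbb{D}^2\times\mathbb{R}$ to each of its boundary annuli, and call the result $\hat Z$. We choose coordinates so that $\tau$ extends by the unit translation of each cylinder, and $S_k$ meets its side in $\partial\mathbb{D}^2\times\{k\}$. The lines $\{0\}\times\mathbb{R}$ are the *axes* of $\hat Z$.

Let $\hat S_k(Z)$ be $S_k\cap Z$ capped with the discs $\mathbb{D}^2\times\{k\}$. We write $\hat Z_{[0,\ell]}$ for the part of $\hat Z$ between the levels $0$ and $\ell$, and $\hat Z_+$ for the part from level $0$ onwards. Sections of $\hat Z$ are defined as for $V$.

**Lemma 13.** *For every $\ell\ge1$ there are disjoint compact manifolds $N^Z\subseteq N_0$, one for each piece $Z$, with the following properties.*

*(a) The inclusion of $Z\cap X_{[0,\ell]}$ extends to an embedding of $\hat Z_{[0,\ell]}$ in $N^Z$. We have $\partial N^Z=\hat S_0(Z)$, and the rest of $N^Z$ lies in $N_\ell$.*

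*(b) $N_0$ is obtained from the $N^Z$ by attaching one $1$–handle for each annulus of $\mathcal{A}$. This handle joins the bottoms of the two cylinders next to the annulus.*

*Moreover, closed surfaces in $\hat Z$ separate, and $\hat S_0(Z)$ is connected.*

*Proof.* By Proposition 12 and Dehn's lemma, the curves $A\cap S_\ell$ bound disjoint discs in $N_\ell$. Adding the annuli $A\cap X_{[0,\ell]}$ gives disjoint discs $D$ in $N_0$. Choose bicollars $D\times[-1,1]$ that extend those of $\mathcal{A}$.

Take the sets $D\times[-\frac12,\frac12]$ as the $1$–handles. Each of the balls $D\times[\frac12,1]$ and $D\times[-1,-\frac12]$ meets a piece along an annulus in its boundary. So it serves as a cylinder $\mathbb{D}^2\times[0,\ell]$, with its top in $N_\ell$.

What remains of $N_\ell$ after removing the open bicollars has connected complement in $\mathbb{S}^3$. Each of its components therefore has connected boundary, and is adjacent to a single piece. Assigning these components to their pieces defines the $N^Z$ and proves (a) and (b).

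By (a) and periodicity, every compact subset of $\hat Z$ embeds in $\mathbb{S}^3$. So closed surfaces in $\hat Z$ separate. If $Z=V$, then $\hat S_0(Z)=S_0$ is connected. Otherwise each component of $\hat S_0(Z)$ crosses some axis exactly once, so it is a section and crosses every axis. As $\hat S_0(Z)$ crosses each axis only once, it is connected. ∎

Regard $\pi_1(V)$ as the fundamental group of the graph of groups determined by $\mathcal{A}$. There is a homomorphism
$$\theta_Z:\pi_1(V)\longrightarrow\pi_1(\hat Z)$$
that is induced by inclusion on $\pi_1(Z)$ and is trivial on the other vertex groups and on the stable letters. It is well defined because the cores of the boundary annuli of $Z$ are trivial in $\hat Z$. If $Z$ is wild, $\theta_Z$ kills every negligible loop.

**Theorem 14.** *If $Z$ is a wild piece, then $\hat Z$ has a spherical section.*

*Proof.* Suppose not. A section $\Sigma$ of least genus is then incompressible in $\hat Z$ and has positive genus. We may assume that it meets the cylinders in meridian discs. Choose $\ell$ so large that the interior of $\hat Z_{[0,\ell]}$ contains $h(N_0)+1$ disjoint translates of $\Sigma$, and apply Lemma 13. Let $\Sigma'$ be any of these translates, and let $M\subseteq N^Z$ be the manifold that it bounds.

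*Claim.* If $F$ is a connected, oriented, properly embedded, incompressible surface in $M$, then $\partial F$ is nullhomologous in $\hat Z$. If $F$ is a disc, then $\partial F$ is nullhomotopic in $\hat Z$.

*Proof of claim.* Let $N$ be the union of $M$, the cylinders of $\hat Z_{[0,\ell]}$, the $1$–handles of Lemma 13, and the manifolds $N^{Z'}$ with $Z'\ne Z$. It contains $N_\ell$. It is obtained by attaching $1$–handles to the disjoint manifolds $M$ and $N^{Z'}$, all of which have connected boundary. So $N$ and its complement are connected, $\partial N$ is connected, and $\pi_1(M)$ injects into $\pi_1(N)$.

Isotope $\partial F$ off the meridian discs, so that it lies in $Z$. Then $F$ is properly embedded and incompressible in $N$. Apply Theorem 11 with the trivial covering. The part of $F'$ outside $\operatorname{int}N_k$ is a compact surface in $V$, bounded by a copy of $\partial F$ and by negligible loops.

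Hence $\partial F$ is homologous in $V$ to a sum of negligible loops. If $F$ is a disc, this surface is planar, and $\partial F$ is a product of conjugates of negligible loops. Applying $\theta_Z$ proves the claim.

Since $\Sigma'$ is incompressible in $\hat Z$, the claim shows that it has no compressing disc in $M$. It has none in the rest of $N^Z$ either, because that region lies in $\hat Z$. So $\Sigma'$ is incompressible in $N^Z$ and, by Lemma 13(b), in $N_0$.

By (R1), two of the translates are parallel in $N_0$. Two disjoint connected closed surfaces in $\mathbb{S}^3$ cobound a unique region, so the part of $\hat Z$ between these two translates is a product. This part is a fundamental domain for a power of $\tau$. Hence $\hat Z\cong\Sigma\times\mathbb{R}$, and $H_1(\Sigma')\to H_1(\hat Z)$ is injective.

On the other hand, $\partial M=\Sigma'$ has positive genus, so by duality $H_1(\Sigma')\to H_1(M)$ is not injective. Therefore $M$ contains a connected, oriented, incompressible surface whose boundary is nonzero in $H_1(\Sigma')$. This contradicts the claim. ∎

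## 7. The proof of Theorem 3

We first complete the analysis of a single end.

**Proposition 15.** *There is a connected Fox–Artin polyhedron $P\subseteq\operatorname{int}N_0$ such that $N_0-P$ is homeomorphic to $N_0-K$ by a homeomorphism that is the identity on $S_0$. It consists of poles and compact $3$–manifolds with connected boundary, joined by arcs.*

*Proof.* Choose $\ell$ so large that, for every wild piece $Z$, the interior of $\hat Z_{[0,\ell]}$ contains a spherical section. Apply Lemma 13. For each piece we construct an embedding of the whole of $\hat Z_+$ in $N^Z$ that is the identity on $\hat S_0(Z)$.

Suppose $Z$ is fibred. By (R2), $\hat Z_+\cong\hat S_0(Z)\times[0,\infty)$, with the axes vertical. We identify it with an open collar of $\partial N^Z$. Its complement in $N^Z$ is a compact manifold with connected boundary.

Suppose $Z$ is wild. By Alexander's theorem, the region between a spherical section and a disjoint translate of it is $\mathbb{S}^2\times I$. Orientation preserving homeomorphisms of $\mathbb{S}^2$ are isotopic to the identity. So there is a PL homeomorphism $\hat Z\cong\mathbb{R}^3-\{0\}$ that conjugates a power of $\tau$ to $x\mapsto x/2$. The axes become arcs that converge to $0$ and are invariant under this homothety.

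Now take a spherical section in the interior of $\hat Z_{[0,\ell]}$. It bounds a ball in $\hat Z_+\cup\{0\}$, and also a ball in $N^Z$. Hence the inclusion of the region between $\hat S_0(Z)$ and this sphere extends to a PL homeomorphism
$$\hat Z_+\cup\{0\}\longrightarrow N^Z.$$
Let $p_Z$ be the image of $0$. A PL map is conical near each point, so near $p_Z$ the images of the axes are invariant under $\lambda_{p_Z}$.

Let $P$ be the union of the following sets:

- the complements $N^Z-\hat Z_+$;
- the half-axes in all the $\hat Z_+$;
- the cores of the $1$–handles, chosen so as to join the initial points of the half-axes.

This is a connected Fox–Artin polyhedron of the stated form, with poles $p_Z$.

Both $N_0-P$ and $N_0-K$ are made of the halves $Z\cap\hat Z_+$ of the pieces, together with one connecting region for each annulus of $\mathcal{A}$. In $N_0-K$ this region is half of a bicollar, $\mathbb{S}^1\times[0,\infty)\times[-1,1]$. In $N_0-P$ it consists of two half-cylinders and a $1$–handle with their axis removed, so it is $(\mathbb{D}^2-\{0\})\times\mathbb{R}$.

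In both cases the region is the product of its boundary with $[0,1)$. That boundary is the same in both cases: two half-annuli on the adjacent pieces, joined by an annulus in $S_0$. So the identity on the pieces and on $S_0$ extends over the connecting regions. ∎

If $V$ has a spherical section, which is the case we set aside, the proposition is immediate: take for $N_0$ the ball bounded by such a section, and for $P$ a smaller ball.

*Proof of Theorem 3.* By Section 2, only (2) $\Rightarrow$ (3) remains. We return to the original meaning of $K$. The set $W$ has finitely many ends, and hence finitely many components.

Let $U$ be a component. The manifolds $N_0$ associated with its ends are pairwise disjoint, and $U$ is the complement in $\mathbb{S}^3$ of the continua $K_*$ that they contain. Applying Proposition 15 in each of them gives a Fox–Artin polyhedron $P_U$ with $U\cong\mathbb{S}^3-P_U$.

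We may assume that $P_U$ contains a PL ball, since thickening a short segment does not change the complement. Then $\mathbb{S}^3-P_U$ lies in the complementary PL ball. Embed these complementary balls disjointly in $\mathbb{S}^3$ by PL maps, one for each $U$. Let $P$ be the complement of the union of the images of the sets $\mathbb{S}^3-P_U$, and place the point at infinity outside $P$. Definition 2 is invariant under PL homeomorphisms, so $P$ is a Fox–Artin polyhedron. By construction $\mathbb{S}^3-P\cong W$. ∎

*Proof of Corollary 4.* A complementary domain $U$ of an arc, a ball or a sphere has one end, and $H_1(U)=0$ by Alexander duality. So $P_U$ has the form described in Proposition 15 and, by duality again, $H^1(P_U)=0$. Each of its $3$–manifolds is therefore bounded by a sphere and is a ball, and its arcs form no cycle. Replacing each ball by a cone on the points where arcs are attached yields a tree with the same complement. ∎

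Theorem 14 also gives a criterion that is easy to apply.

**Corollary 16.** *Let $W$ be periodic at infinity. Suppose that the orbit manifold of one of its ends is irreducible, is not fibred by $\eta$, and contains no transverse torus. Then $W$ is not homeomorphic to the complement of a locally connected compact set. In particular, the Whitehead manifold is not the complement of an arc, or of any Peano continuum.*

*Proof.* Otherwise $V$ would be a single wild piece. Theorem 14 would give it a spherical section, so that $Y\cong\mathbb{S}^2\times\mathbb{S}^1$, which is not irreducible.

For the Whitehead manifold, $Y$ is the exterior of the Whitehead link with its two boundary tori identified. This exterior is hyperbolic. So $Y$ is irreducible, and its only incompressible torus is the image of the boundary, on which $\eta$ vanishes. The class $\eta$ is not fibred, since by (R2) the link exterior would then be a product. ∎

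## 8. Final remarks and open questions

**8.1.** Among locally connected sets, Theorem 3 identifies all the obstructions to being an attractor that depend only on the complement. The invariant $r(K)$ is one such obstruction [24], and no refinement that still depends only on the complement can exclude a set satisfying condition (3). Our proof, however, constructs a new set $P$ and provides no dynamics on $K$.

**Question 1.** Let $K$ be an arc, a ball or a sphere with the complement of a Fox–Artin polyhedron. What further conditions on its embedding make $K$ itself an attractor?

**8.2.** The necessary conditions proved here apply in particular to attractors of homeomorphisms of $\mathbb{R}^3$. The maps of Proposition 5, on the other hand, are defined only near $P$, and the results of [3, 5] on knotted sets show that this distinction matters.

**Question 2.** Which Fox–Artin polyhedra are attractors for homeomorphisms of the whole of $\mathbb{R}^3$?

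**8.3.** For the Whitehead continuum, the obstruction to local connectedness in Corollary 16 comes from a pattern that repeats at every depth. For toroidal attractors, patterns of this kind also force smooth dynamics to have positive entropy [22].

**Question 3.** Under the hypotheses of Corollary 16, must every continuous attracting dynamics on a set with complement $W$ have positive topological entropy?

## References

1. I. Agol, *Criteria for virtual fibering*, J. Topol. 1 (2008).
2. M. Aschenbrenner, S. Friedl and H. Wilton, *3-manifold groups*, European Mathematical Society, 2015.
3. H. Barge and J. J. Sánchez-Gabites, *Knots and solenoids that cannot be attractors of self-homeomorphisms of $\mathbb{R}^3$*, arXiv:1806.11151.
4. H. Barge and J. J. Sánchez-Gabites, *The geometric index and attractors of homeomorphisms of $\mathbb{R}^3$*, arXiv:1909.08425.
5. H. Barge and J. J. Sánchez-Gabites, *Knotted toroidal sets, attractors and incompressible surfaces*, arXiv:2212.14642.
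6. H. Barge and J. J. Sánchez-Gabites, *Generalized Hopf bifurcations: a homological analysis and obstructions to their existence*, arXiv:2611.08002.
7. R. Bieri, W. D. Neumann and R. Strebel, *A geometric invariant of discrete groups*, Invent. Math. 90 (1987).
8. C. Bonatti and V. Grines, *Knots as topological invariants for gradient-like diffeomorphisms of the sphere $S^3$*, J. Dynam. Control Systems 6 (2000).
9. S. Boyer, M. Culler, P. B. Shalen and X. Zhang, *Characteristic subsurfaces and Dehn filling*, Trans. Amer. Math. Soc. 357 (2005).
10. R. H. Fox and E. Artin, *Some wild cells and spheres in three-dimensional space*, Ann. of Math. 49 (1948).
11. B. Günther and J. Segal, *Every attractor of a flow on a manifold has the shape of a finite polyhedron*, Proc. Amer. Math. Soc. 119 (1993).
12. J. Hempel, *3-manifolds*, Princeton University Press, 1976.
13. W. Jaco, *Lectures on three-manifold topology*, American Mathematical Society, 1980.
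14. W. Jaco and P. B. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 220 (1979).
15. B. Jiang, Y. Ni, S. Wang and Q. Zhou, *Embedding infinite cyclic covers of knot spaces into 3-space*, arXiv:math/0505206.
16. K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.
17. T. Medvedev and O. Pochinka, *The wild Fox–Artin arc in invariant sets of dynamical systems*, arXiv:1707.00816.
18. E. E. Moise, *Geometric topology in dimensions 2 and 3*, Springer, 1977.
19. R. Ortega and J. J. Sánchez-Gabites, *A homotopical property of attractors*, Topol. Methods Nonlinear Anal. 46 (2015).
20. D. Pixton, *Wild unstable manifolds*, Topology 16 (1977).
21. P. Przytycki and D. T. Wise, *Mixed 3-manifolds are virtually special*, J. Amer. Math. Soc. 31 (2018).
22. P. Montealegre Macías and J. J. Sánchez-Gabites, *Universal bounds on the entropy of toroidal attractors*, arXiv:2403.18780.
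23. J. J. Sánchez-Gabites, *How strange can an attractor for a dynamical system in a 3-manifold look?*, Nonlinear Anal. 74 (2011).
24. J. J. Sánchez-Gabites, *Arcs, balls and spheres that cannot be attractors in $\mathbb{R}^3$*, arXiv:1406.5482.
25. J. J. Sánchez-Gabites, *On the set of wild points of attracting surfaces in $\mathbb{R}^3$*, arXiv:1603.05917.
26. F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
27. H. Wilton and P. Zalesskii, *Profinite properties of graph manifolds*, Geom. Dedicata 147 (2010).
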